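\documentclass{amsproc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathscr A}
\newcommand{\At}{\widetilde{\mathscr A}}
\newcommand{\B}{\mathscr B}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Ll}{\mathcal L}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.1em,itemsep=2pt}
\title[Complete subnormality preservers]{A short proof of the
Stinespring-type theorem\\ for complete subnormality preservers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

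\begin{abstract}
Pietrzycki and Stochel showed that the bounded linear maps from a
$C^*$-algebra into $\B(\Hh)$ which preserve subnormality at all matrix
levels are the invariant restrictions of products of a
$*$-representation and a commuting normal operator. We give a short
proof of their theorem. One explicit pair of orthogonal $2\times2$
matrices replaces the work in the bidual, and one inner product formula
produces the representation. From the theory of subnormal operators we
need only the Bram--Halmos criterion and the minimal normal extension.
\end{abstract}
\maketitle

\section{Introduction}

The Gelfand--Naimark--Segal (GNS) construction builds a representation
of a $C^*$-algebra $\A$ from a positive functional. It works because the
inner product attached to two elements $b,c$ depends only on $b^*c$.
Stinespring~\cite{Stinespring} applied the same idea to linear maps
$\Phi\colon\A\to\B(\Hh)$ whose amplifications
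\[
\Phi^{(n)}\colon M_n(\A)\to\B(\Hh^n),\qquad
[a_{ij}]\mapsto[\Phi(a_{ij})],
\]
are all positive. For unital $\A$ these are the maps
$V^*\pi(\,\cdot\,)V$, with $\pi$ a $*$-representation and $V$ a bounded
operator.

Other preservation properties also lead to representations. Winter and
Zacharias~\cite{WZ} described the completely positive maps that keep
orthogonal positive elements orthogonal: they are $*$-homomorphisms with
a commuting positive weight. Garc\'es~\cite{Garces} determined the bounded
maps all of whose amplifications preserve orthogonality. Bounded maps
preserving zero products were studied in \cite{CKLW,ABEV}, and Gardella
and Thiel~\cite{GT} characterized weighted $*$-homomorphisms by
preservation of three kinds of orthogonality.

Recently Pietrzycki and Stochel~\cite{PS} solved the corresponding
problem for subnormality. We know of no proof other than theirs. It
first transfers the hypothesis to $\A^{**}$, using the Russo--Dye
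theorem, a Kaplansky density theorem for normal elements, and the
comparison of the Mackey and $\sigma$-strong$^*$ topologies. A test with
two cyclic shifts is then applied to projections, and spectral
approximation yields algebraic identities for $\Phi$. The representation
is obtained from Stinespring's theorem and lifted by Bram's commutant
theorem. The converse uses Ando's theorem on commuting normal extensions.

The proof below keeps the two-shift test and dispenses with all the other
tools just listed.

\section{Main result}\label{sec:main}

The \emph{weight} of a bounded linear map $\Phi\colon\A\to\B(\Hh)$ is the
operator $H=\widehat\Phi(1)$, where $\widehat\Phi$ is the weak-$*$
continuous extension of $\Phi$ to $\A^{**}$. When $\A$ has a unit, the
weight of any linear map $\Phi$, bounded or not, is $H=\Phi(1)$.

\begin{theorem}[Pietrzycki and Stochel {\cite[Theorem~2.1]{PS}}]
\label{thm:main}
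Let $\A$ be a $C^*$-algebra and $\Phi\colon\A\to\B(\Hh)$ a linear map.
Suppose that $\Phi$ is bounded or $\A$ is unital, and let $H$ be the
weight of $\Phi$. Then the following are equivalent.
\begin{enumerate}
\item $\Phi^{(n)}(x)$ is subnormal whenever $n\geq1$ and $x\in M_n(\A)$
is normal.
\item $\Phi^{(n)}(x)$ is subnormal whenever $n\geq1$ and $x\in M_n(\A)$
is subnormal.
\item $H$ is subnormal and, with $N\in\B(\Kk)$ its minimal normal
extension, there is a $*$-homomorphism $\rho\colon\A\to\B(\Kk)$ such that
\begin{equation}\label{eq:model}
N\rho(a)=\rho(a)N,\qquad N\rho(a)\xi=\Phi(a)\xi
\qquad(a\in\A,\ \xi\in\Hh).
\end{equation}
\end{enumerate}
Suppose that they hold, and let $P$ be the orthogonal projection of $\Kk$
onto $\overline{\ran N}$. Exactly one $\rho$ as in \textup{(iii)} takes
its values in $P\B(\Kk)P$. It is nondegenerate on $P\Kk$, and
$\rho(1)=P$ if $\A$ is unital. Finally,
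$\|\Phi\|_{\mathrm{cb}}=\|\Phi\|=\|H\|$.
\end{theorem}

Note that \eqref{eq:model} includes the invariance of $\Hh$ under each
$N\rho(a)$.

Two observations shorten the proof. First, the two-shift test needs no
projections, since it applies to any self-adjoint $x,y$ with $xy=0$. The
relation $(1,\,-b)\binom b1=0$ supplies such a pair in $M_2(\A)$, and the
required identities for $\Phi$ appear as single matrix entries
(Proposition~\ref{prop:identities}). Second, the inner product of
$N^{*i}\Phi(b)\xi$ and $N^{*j}\Phi(c)\eta$ involves $b$ and $c$ only
through $b^*c$. The GNS construction can therefore be carried out
directly inside $\Kk$ (Section~\ref{sec:proof}). As a by-product,
Remark~\ref{rem:bounded} shows that \textup{(i)} forces boundedness for
nonunital algebras too.

\subsection*{AI Disclosure}
This note was written by an AI system.

\section{Prerequisites}\label{sec:prerequisites}

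\subsection{Notation}
Hilbert spaces are complex, and $\langle\xi,\eta\rangle$ is linear in
$\eta$. We write $\At$ for the $C^*$-algebra obtained by adjoining a unit
to $\A$. It contains $\A$ as an ideal and is spanned by its unitaries. As
usual, $\|\Phi\|_{\mathrm{cb}}=\sup_n\|\Phi^{(n)}\|$.

\subsection{Subnormal operators}
An operator $T\in\B(\Hh)$ is subnormal if it extends to a normal operator
on a larger Hilbert space. We use two classical facts
\cite{Halmos,Bram}; see also \cite[Chapter~II]{Conway}. The first is that
a subnormal $T$ has a minimal normal extension $N\in\B(\Kk)$, and
\begin{equation}\label{eq:minimal}
\Kk=\overline{\operatorname{span}}\{N^{*j}\xi:j\geq0,\ \xi\in\Hh\},
\qquad \|N\|=\|T\|.
\end{equation}
The second is the Bram--Halmos criterion: $T$ is subnormal if and only if
\begin{equation}\label{eq:BH}
\mathcal B_m(T):=[T^{*j}T^i]_{i,j=0}^m\geq0\qquad(m\geq1).
\end{equation}
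Condition \eqref{eq:BH}, read in the unitization, defines subnormality
for elements of a $C^*$-algebra. Normal elements satisfy it, and
$*$-homomorphisms preserve it. The following consequences are standard.

\begin{lemma}\label{lem:permanence}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item The strong limit of a bounded net of subnormal operators is
subnormal.
\item If $R$ is subnormal and $M$ is a normal operator commuting with $R$
and $R^*$, then $MR$ is subnormal.
\end{enumerate}
\end{lemma}
\begin{proof}
The quadratic form $\sum_{i,j}\langle T^j\xi_i,T^i\xi_j\rangle$ of
$\mathcal B_m(T)$ is strongly continuous in $T$ on bounded sets, which
gives (a). For (b), note that
$\mathcal B_m(MR)=D\,\mathcal B_m(R)D^*$ with $D=\diag(I,M,\dots,M^m)$.
\end{proof}

\subsection{Approximate identities}
Let $\Phi$ be bounded, and let $(e_\lambda)$ be an approximate identity
of $\A$ consisting of positive contractions. Then $(e_\lambda^2)$ is
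another one, and both converge weak-$*$ to $1$ in $\A^{**}$. Hence
\begin{equation}\label{eq:weak}
\Phi(e_\lambda)\to H\quad\text{and}\quad\Phi(e_\lambda^2)\to H
\quad\text{in the weak operator topology},
\end{equation}
so $\|H\|\leq\|\Phi\|$. Also $\Phi(e_\lambda a)$ and $\Phi(ae_\lambda)$
tend to $\Phi(a)$ in norm for $a\in\A$. If $\A$ is unital, we take
$e_\lambda=1$. These limits are then trivial for every linear $\Phi$, so
the two cases of Theorem~\ref{thm:main} can be treated together.

\section{Zero products and algebraic identities}\label{sec:identities}

The next lemma and the matrices in its proof come from
\cite[Theorem~5.2]{PS}, and the alternating sums are those of
Agler~\cite{Agler}. We replace the norm estimates of \cite{PS} by a
limit, which gives both conclusions at once.

\begin{lemma}\label{lem:test}
Let $S,T\in\B(\Hh)$ be such that $X\otimes S+Y\otimes T$ is subnormal for
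all $n\geq1$ and all normal $X,Y\in M_n(\C)$. Then $ST=S^*T=0$.
\end{lemma}
\begin{proof}
Both $S$ and $T$ are subnormal, and after scaling $\|S\|+\|T\|\leq1$.
For a subnormal contraction $R$, let $N_R$ be its minimal normal
extension and $E_R$ the orthogonal projection onto $\ker N_R$. For $\xi$
in the space on which $R$ acts, put
\[
q_k(R,\xi)=\sum_{j=0}^k(-1)^j\binom kj\|R^j\xi\|^2
=\langle\xi,(I-N_R^*N_R)^k\xi\rangle .
\]
Since $\|N_R\|\leq1$, the spectral theorem shows that $q_k(R,\xi)$ is
nonnegative and tends to $\|E_R\xi\|^2$ as $k\to\infty$.

Fix $k\geq1$ and an orthonormal basis $f_{-k},\dots,f_k$ of $\C^{2k+1}$.
Let $X$ and $Y$ act by
\[
X\colon f_0\mapsto f_1\mapsto\dots\mapsto f_k\mapsto f_0,\qquad
Y\colon f_0\mapsto f_{-1}\mapsto\dots\mapsto f_{-k}\mapsto f_0,
\]
each being zero on the remaining basis vectors. They are normal
contractions, so $Z=X\otimes S+Y\otimes T$ is a subnormal contraction.
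For $\xi\in\Hh$ and $1\leq j\leq k$ we have
$Z^j(f_0\otimes\xi)=f_j\otimes S^j\xi+f_{-j}\otimes T^j\xi$. Thus
\[
0\leq q_k(Z,f_0\otimes\xi)=q_k(S,\xi)+q_k(T,\xi)-\|\xi\|^2,
\]
and in the limit
\[
\|\xi\|^2\leq\|E_S\xi\|^2+\|E_T\xi\|^2.
\]
If $\xi\in\ran T$, then $E_T\xi=0$, because the range of the normal
operator $N_T$ is orthogonal to its kernel. The inequality now forces
$\xi\in\ker N_S=\ker N_S^*$. As $S$ and $S^*$ are the compressions of
$N_S$ and $N_S^*$ to $\Hh$, we get $S\xi=S^*\xi=0$.
\end{proof}

For bounded maps, the two identities below are known to characterize
preservation of the relations $ab=0$ and $a^*b=0$, respectively; see
\cite[Theorem~2.3]{GT} and, for the first, \cite{CKLW,ABEV}. Those
results are analytic. At the second matrix level a purely algebraic
argument is available, in the spirit of the work on zero product
determined matrix algebras~\cite{BGS}.

\begin{proposition}\label{prop:identities}
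Let $\Phi\colon\A\to\B(\Hh)$ be any linear map satisfying condition
\textup{(i)} of Theorem~\ref{thm:main}. Then, for $a,c\in\A$ and
$b\in\At$,
\begin{align}
\Phi(a)\Phi(bc)&=\Phi(ab)\Phi(c),\label{eq:mult}\\
\Phi(a)^*\Phi(bc)&=\Phi(b^*a)^*\Phi(c).\label{eq:star}
\end{align}
\end{proposition}
\begin{proof}
Each identity is linear or conjugate-linear in $a$ and linear in $c$, so
we may take $a$ and $c$ self-adjoint. The elements
\[
x=\begin{pmatrix}a&-ab\\-b^*a&b^*ab\end{pmatrix},\qquad
y=\begin{pmatrix}bcb^*&bc\\cb^*&c\end{pmatrix}
\]
of $M_2(\A)$ are then self-adjoint, and $xy=0=yx$. Hence
$X\otimes x+Y\otimes y$ is normal for all normal $X,Y\in M_n(\C)$. Its
image under $\Phi^{(2n)}$ is $X\otimes S+Y\otimes T$, where
$S=\Phi^{(2)}(x)$ and $T=\Phi^{(2)}(y)$. By Lemma~\ref{lem:test},
$ST=0$ and $S^*T=0$. The $(1,2)$ entries of these two equations are
\eqref{eq:mult} and \eqref{eq:star}.
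\end{proof}

\begin{lemma}\label{lem:weight}
Let $\Phi$ and $H$ be as in Theorem~\ref{thm:main}, and assume
\textup{(i)}. Then
\begin{equation}\label{eq:weight}
H\Phi(b)=\Phi(b)H,\qquad \Phi(b)^*\Phi(c)=H^*\Phi(b^*c)
\qquad(b,c\in\A).
\end{equation}
Moreover, $\Phi(e_\lambda)\to H$ strongly, and $H$ is subnormal.
\end{lemma}
\begin{proof}
Put first $a=e_\lambda$ and then $c=e_\lambda$ in \eqref{eq:mult}, and
pass to the limit using \eqref{eq:weak}. After renaming the variables we
get $H\Phi(bc)=\Phi(b)\Phi(c)=\Phi(bc)H$ for $b,c\in\A$. Products span
$\A$, so the first identity in \eqref{eq:weight} follows. The second is
the limit of \eqref{eq:star} with $a=e_\lambda$ and with $b^*$ in place
of $b$. It gives
\[
\|\Phi(e_\lambda)\xi\|^2=\langle H\xi,\Phi(e_\lambda^2)\xi\rangle
\longrightarrow\|H\xi\|^2\qquad(\xi\in\Hh),
\]
so the weak convergence $\Phi(e_\lambda)\xi\to H\xi$ holds in norm. Each
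$\Phi(e_\lambda)$ is subnormal by (i), and hence so is $H$, by
Lemma~\ref{lem:permanence}(a).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We let $\A$ act by left multiplication under the sign of $\Phi$, as in
the construction of the support homomorphism in \cite[Section~3]{GT}.
Powers of $N^*$ are included from the start and are handled by the usual
computation behind \eqref{eq:BH}, so nothing has to be lifted afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i)$\Rightarrow$(iii). By Lemma~\ref{lem:weight}, $H$ has a minimal
normal extension $N\in\B(\Kk)$. Let $\Ll\subseteq\Kk$ be the closed span
of the vectors
\[
N^{*j}\Phi(b)\xi\qquad(j\geq0,\ b\in\A,\ \xi\in\Hh).
\]
It reduces $N$, since $NN^{*j}\Phi(b)\xi=N^{*j}\Phi(b)H\xi$. Normality of
$N$ and \eqref{eq:weight} give
\begin{equation}\label{eq:gram}
\begin{split}
\langle N^{*i}\Phi(b)\xi,N^{*j}\Phi(c)\eta\rangle
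&=\langle H^j\Phi(b)\xi,H^i\Phi(c)\eta\rangle\\
&=\langle H^{j+1}\xi,\Phi(b^*c)H^i\eta\rangle .
\end{split}
\end{equation}
The right-hand side does not change if $b,c$ are replaced by $ub,uc$ with
$u\in\At$ unitary. So $N^{*j}\Phi(b)\xi\mapsto N^{*j}\Phi(ub)\xi$ extends
to a well-defined linear isometry of $\Ll$. Taking linear combinations of
unitaries, we obtain for each $a\in\A$ an operator $\rho(a)\in\B(\Kk)$
that vanishes on $\Ll^\perp$ and satisfies
\begin{equation}\label{eq:rho}
\rho(a)N^{*j}\Phi(b)\xi=N^{*j}\Phi(ab)\xi .
\end{equation}
By \eqref{eq:rho}, $\rho$ is linear and multiplicative, and its values
commute with $N^*$. By \eqref{eq:gram} and $(ab)^*c=b^*(a^*c)$, we have
$\rho(a)^*=\rho(a^*)$. Thus $\rho$ is a $*$-homomorphism whose values
also commute with $N$. For $\xi\in\Hh$, the vector
$H\xi=\lim_\lambda\Phi(e_\lambda)\xi$ lies in $\Ll$, and
\[
N\rho(a)\xi=\rho(a)H\xi=\lim_\lambda\Phi(ae_\lambda)\xi=\Phi(a)\xi .
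\]
This is \eqref{eq:model}.

\smallskip
(iii)$\Rightarrow$(ii). Let $x\in M_n(\A)$, and put $M=I_n\otimes N$ and
$R=\rho^{(n)}(x)$. By \eqref{eq:model}, $M$ commutes with $R$ and $R^*$,
and $\Phi^{(n)}(x)$ is the restriction of $MR$ to the invariant subspace
$\Hh^n$. If $x$ is subnormal, then so is $R$. By
Lemma~\ref{lem:permanence}(b), so are $MR$ and its restriction
$\Phi^{(n)}(x)$.

\smallskip
(ii)$\Rightarrow$(i) holds because normal elements are subnormal.

\smallskip
It remains to check the additional assertions. The description of
$\Phi^{(n)}(x)$ as a restriction of $MR$ gives
$\|\Phi^{(n)}\|\leq\|N\|=\|H\|$. In particular $\Phi$ is bounded, and
$\|H\|\leq\|\Phi\|\leq\|\Phi\|_{\mathrm{cb}}\leq\|H\|$.

Every $*$-homomorphism $\rho$ satisfying \eqref{eq:model} commutes with
$N^*$, and so
\begin{equation}\label{eq:determined}
N^{*j}\Phi(a)\xi=N\rho(a)N^{*j}\xi=\rho(a)N^{*j}H\xi
\qquad(a\in\A,\ j\geq0,\ \xi\in\Hh).
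\end{equation}
By \eqref{eq:minimal}, the vectors $N^{*j}H\xi=NN^{*j}\xi$ span a dense
subspace of $P\Kk$. Hence \eqref{eq:determined} determines $\rho(a)P$,
which proves uniqueness. These vectors belong to $\Ll$, while
\eqref{eq:determined} shows that the vectors spanning $\Ll$ belong to
$\ran N$. Therefore $\Ll=P\Kk$, and the $\rho$ constructed above takes
its values in $P\B(\Kk)P$. By \eqref{eq:determined} once more,
$\rho(\A)P\Kk$ spans a dense subspace of $\Ll$. Thus $\rho$ is
nondegenerate on $P\Kk$, and $\rho(1)=P$ when $\A$ is unital.
\end{proof}

\begin{remark}\label{rem:bounded}
A linear map $\Phi$ satisfying (i) is bounded on every $C^*$-algebra,
unital or not. This goes slightly beyond Theorem~\ref{thm:main} and is not
needed for it. Taking $b=u$ unitary and $a=uc$ in \eqref{eq:star} gives
$\|\Phi(uc)\|=\|\Phi(c)\|$. Every contraction in $\At$ is a combination
of four unitaries with coefficients of modulus at most $1/2$, so
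\[
\|\Phi(bc)\|\leq2\|b\|\,\|\Phi(c)\|\qquad(b\in\At,\ c\in\A).
\]
We finish with the factorization argument familiar from the automatic
continuity of module maps. If $\Phi$ were unbounded, there would be
$a_n\in\A$ with $\|a_n\|\leq2^{-n}$ and $\|\Phi(a_n)\|\to\infty$. Put
$d=\sum_na_n^*a_n$. By \cite[Proposition~1.4.5]{Pedersen}, the inequality
$a_n^*a_n\leq d$ implies that $a_n=b_nd^{1/4}$ for some $b_n\in\A$ with
$\|b_n\|\leq\|d\|^{1/4}$. Then
$\|\Phi(a_n)\|\leq2\|d\|^{1/4}\|\Phi(d^{1/4})\|$ for all $n$, a
contradiction.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Agler}
J.~Agler, \emph{Hypercontractions and subnormality},
J. Operator Theory \textbf{13} (1985), 203--217.

\bibitem{ABEV}
J.~Alaminos, M.~Bre\v{s}ar, J.~Extremera, and A.~R. Villena,
\emph{Maps preserving zero products},
Studia Math. \textbf{193} (2009), 131--159.

\bibitem{Bram}
J.~Bram, \emph{Subnormal operators},
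Duke Math. J. \textbf{22} (1955), 75--94.

\bibitem{BGS}
M.~Bre\v{s}ar, M.~Gra\v{s}i\v{c}, and J.~S\'anchez Ortega,
\emph{Zero product determined matrix algebras},
Linear Algebra Appl. \textbf{430} (2009), 1486--1498.

\bibitem{CKLW}
M.~A. Chebotar, W.-F. Ke, P.-H. Lee, and N.-C. Wong,
\emph{Mappings preserving zero products},
Studia Math. \textbf{155} (2003), 77--94.

\bibitem{Conway}
J.~B. Conway, \emph{The theory of subnormal operators},
Math. Surveys Monogr., vol.~36, Amer. Math. Soc., Providence, RI, 1991.

\bibitem{Garces}
J.~J. Garc\'es, \emph{Complete orthogonality preservers between
$C^*$-algebras}, J. Math. Anal. Appl. \textbf{483} (2020).

\bibitem{GT}
E.~Gardella and H.~Thiel, \emph{Weighted homomorphisms between
$C^*$-algebras}, arXiv:2203.16702.

\bibitem{Halmos}
P.~R. Halmos, \emph{Normal dilations and extensions of operators},
Summa Brasil. Math. \textbf{2} (1950), 125--134.

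\bibitem{Pedersen}
G.~K. Pedersen, \emph{$C^*$-algebras and their automorphism groups},
Academic Press, London, 1979.

\bibitem{PS}
P.~Pietrzycki and J.~Stochel, \emph{A Stinespring-type theorem for maps
completely preserving subnormality}, arXiv:2611.39945 (2026).

\bibitem{Stinespring}
W.~F. Stinespring, \emph{Positive functions on $C^*$-algebras},
Proc. Amer. Math. Soc. \textbf{6} (1955), 211--216.

\bibitem{WZ}
W.~Winter and J.~Zacharias, \emph{Completely positive maps of order zero},
M\"unster J. Math. \textbf{2} (2009), 311--324.

\end{thebibliography}
\end{document}
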